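\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,esint}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\h}{\mathbb{H}}
\newcommand{\hs}{\mathbb{H}^d_+}
\newcommand{\A}{\mathcal{A}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Exc}{\operatorname{Exc}^{\mathbb{H}}}

\begin{document}

\title[Correctors and Regularity on the Half-Space]{A Short Proof of Large-Scale Regularity and the Liouville Principle for Random Elliptic Operators on the Half-Space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the results of Fischer and Raithel on random elliptic operators on the half-space: the existence of a sublinear Dirichlet corrector with its vector potential, the large-scale $C^{1,\alpha}$ estimate at the boundary, and the Liouville principle. One iteration serves both for the construction of the corrector and for the regularity theory. It allows a different comparison function on every scale, so it can be run before the half-space corrector is known to exist. The vector potential is then given by an explicit formula. The argument uses no two-scale expansion and needs a slightly weaker hypothesis than the original one.
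\end{abstract}

\maketitle

\section{Introduction}

Solutions of the equation $-\nabla\cdot(a\nabla u)=0$ need not be Lipschitz continuous if all that is known about the measurable matrix field $a$ is that
\begin{equation}\label{elliptic}
|a(x)\xi|\le|\xi|,\qquad \xi\cdot a(x)\xi\ge\lambda|\xi|^2\qquad\text{for a.e. }x\text{ and all }\xi\in\R^d
\end{equation}
with some $\lambda>0$; see \cite{PS}. If $a$ homogenizes, however, solutions inherit on large scales some of the smoothness of the effective equation. Avellaneda and Lin \cite{AL} discovered this for periodic coefficients. For random coefficients, large-scale Lipschitz estimates were proved by Armstrong and Smart \cite{ASm} and by Armstrong and Mourrat \cite{AM}, and a large-scale $C^{1,\alpha}$ estimate by Gloria, Neukamm, and Otto \cite{GNO}.

This note concerns the boundary version of the last result, for the problem
\begin{equation}\label{problem}
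-\nabla\cdot(a\nabla u)=0\ \text{ in }\hs:=\{x\in\R^d:x_d>0\},\qquad u=0\ \text{ on }\partial\hs.
\end{equation}
In probabilistic terms it reads as follows.

\begin{theorem*}[Fischer and Raithel \cite{FR}]
Let $a$ be a random coefficient field which almost surely satisfies \eqref{elliptic} and has a whole-space corrector obeying \eqref{conditionFR} below. Then almost surely \eqref{problem} has a solution $x_d+\phi_d^\h$ with $\phi^\h_d$ sublinear. Moreover, for each $\alpha\in(0,1)$ there is a finite $r^*$ such that, for every solution $u$, the tilt-excess
\begin{equation}\label{excess}
\Exc(r):=\inf_{b\in\R}\fint_{B_r^+}|\nabla u-b(e_d+\nabla\phi_d^\h)|^2\,dx
\end{equation}
satisfies $\Exc(r)\lesssim(r/R)^{2\alpha}\Exc(R)$ for $R\ge r\ge r^*$. Every solution growing more slowly than $|x|^{1+\alpha}$ is a multiple of $x_d+\phi_d^\h$.
\end{theorem*}

Let us explain the hypothesis. A \emph{corrector} on an open set $U$ consists of functions $\phi_i$ and skew-symmetric matrix fields $\sigma_i=(\sigma_{ijk})_{jk}$, $1\le i\le d$, of class $H^1$ and $L^2$ respectively on bounded open subsets of $U$, such that
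\begin{equation}\label{corrector}
-\nabla\cdot a(e_i+\nabla\phi_i)=0,\qquad
\nabla\cdot\sigma_i=a(e_i+\nabla\phi_i)-a_{hom}e_i\qquad\text{in }U
\end{equation}
for a constant matrix $a_{hom}$. Here $(\nabla\cdot\sigma_i)_j=\sum_k\partial_k\sigma_{ijk}$. For a corrector on $\R^d$ put
\[
\delta_r:=\frac1r\Big(\fint_{B_r}|(\phi,\sigma)|^2\,dx\Big)^{1/2}.
\]
The assumption made in \cite{FR} is
\begin{equation}\label{conditionFR}
\sum_{m=0}^\infty m\,\delta_{2^m}^{1/3}<\infty.
\end{equation}
It holds almost surely for stationary ensembles with mild decorrelation, for instance for those of \cite{FO}. Randomness plays no other role, and from now on $a$ is a fixed field, not necessarily symmetric. We shall only need
\begin{equation}\label{condition}
\sum_{m=0}^\infty\delta_{2^m}^{1/3}<\infty.
\end{equation}

The difficulty in the theorem is a circularity: the construction of $\phi^\h_d$ calls for a boundary Lipschitz estimate, and that estimate is derived from the half-space corrector. Fischer and Raithel resolve it by an induction over scales. At each stage they adapt $\phi_d$ on one more annulus, rebuild the vector potential from a renormalized series of Poisson problems, and apply their regularity theorem, which rests on a two-scale expansion and on Meyers' estimate. This scheme was carried over to Neumann conditions by Raithel \cite{R} and to interfaces by Josien and Raithel \cite{JR}.

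Later works avoid the induction under stronger hypotheses. For planar sectors and correctors with a power rate of sublinearity, Josien, Raithel, and Sch\"affner \cite{JRS} first obtain a H\"older-type estimate from $H$-convergence and then construct corner correctors with its help. For $d\ge3$ and ensembles with a spectral gap, Bella, Fischer, Josien, and Raithel \cite{BFJR} bound the boundary layer by a Campanato iteration based on a weighted energy estimate, and obtain the excess decay by a second argument of the same kind. They also treat curved domains; see \cite{BFJR2,WX} for further quantitative results. Boundary Lipschitz estimates can also be proved without boundary correctors, by inserting a rate of homogenization into an iteration with summable errors, as in Armstrong and Shen \cite{ASh} and in \cite[Section 3.5]{AKMbook}.

The proof below needs no rate for the homogenization error and contains a single regularity iteration, which has no error terms. The point is that, to improve flatness on one scale, a solution may be compared with \emph{any} solution that vanishes on the flat boundary and is close to $x_d$ on that scale. Such comparison functions are easy to produce, and they need no vector potential of their own. The circularity then reduces to a scalar recursion $M_{2R}\le(1+C\kappa_R)M_R$ with summable $\kappa_R$. The vector potential is needed only at the very end, where it can be written down. Since we argue by compactness, the smallness threshold in Theorem \ref{thm2} is not explicit; the statement in \cite{FR} likewise asserts only its existence.

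The individual ingredients are known. Lemmas \ref{onestep} and \ref{expansion} follow the compactness method of \cite{AL}. The limit equation is identified by the div-curl argument of Murat and Tartar \cite{T} together with Minty's monotonicity trick \cite{M}. The cutoff in Lemma \ref{local}, and with it the exponent $1/3$, comes from \cite[Lemma 2.1]{FR}. In the whole space, finite-volume correctors are telescoped in \cite[Section 6]{AKM} and serve as comparison functions in $C^{1,\alpha}$ estimates in \cite[Section 6]{AK}; see also \cite[Section 6.4]{AKL}. The formula in Lemma \ref{potential} is the one from the usual proof of the Poincar\'e lemma. Our contribution is the way in which these are combined.

\smallskip
{\bf Notation and standard facts.} We write $B_r$ for the ball of radius $r$ about the origin, $B_r^+:=B_r\cap\hs$, $\Gamma_r:=B_r\cap\partial\hs$, and
\[
\|f\|_r:=\Big(\fint_{B_r^+}|f|^2\,dx\Big)^{1/2}.
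\]
The bound $\|f\|_r\le(R/r)^{d/2}\|f\|_R$ for $r\le R$ is used without comment. Constants denoted by $C$ or hidden in $\lesssim$ depend only on $d$ and $\lambda$. A radius is \emph{dyadic} if it equals $2^m$ with $m\in\mathbb N_0$. A function is \emph{$a$-harmonic} if it solves $-\nabla\cdot(a\nabla u)=0$ weakly, and
\[
\A_R:=\{u\in H^1(B_R^+):u\text{ is $a$-harmonic in }B_R^+,\ u=0\text{ on }\Gamma_R\}.
\]

Besides the theorems of Lax--Milgram and Rellich, we use three textbook estimates. The first is Poincar\'e's inequality, both in $H^1_0$ and in the form
\begin{equation}\label{poincare}
\|u\|_r\le r\|\nabla u\|_r\qquad\text{if }u\in H^1(B_r^+)\text{ vanishes on }\Gamma_r.
\end{equation}
The second is Caccioppoli's inequality. If $u\in H^1(U)$ is $a$-harmonic in a bounded open set $U$ and $\eta$ is Lipschitz with $\eta u\in H^1_0(U)$, then testing with $\eta^2u$ gives
\begin{equation}\label{cacc}
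\int_U|\nabla(\eta u)|^2\,dx\lesssim\int_U|\nabla\eta|^2u^2\,dx.
\end{equation}
In particular,
\begin{equation}\label{cacc2}
\|\nabla u\|_r\lesssim r^{-1}\|u\|_{2r}\qquad\text{for }u\in\A_{2r}.
\end{equation}
The third is boundary regularity for constant coefficients (see e.g.\ \cite[Section 6.3.2]{E}). Let $\bar a$ be a constant matrix with $|\bar a|\lesssim1$ and $\xi\cdot\bar a\xi\ge\lambda|\xi|^2$. If $v\in H^1(B_1^+)$ is $\bar a$-harmonic and vanishes on $\Gamma_1$, then $v$ is smooth up to $\Gamma_1$ and
\begin{equation}\label{constant}
\sup_{B_{1/2}^+}\big(|\nabla v|+|\nabla^2v|\big)\lesssim\|\nabla v\|_1.
\end{equation}

\section{Main Results}

Throughout, $a$ satisfies \eqref{elliptic}. The next three statements contain Theorem 1, Theorem 2, and Corollary 1.1 of \cite{FR}. Applied to each realization of a random field, they give the theorem of the introduction. The first one provides the half-space corrector.

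\begin{theorem}\label{thm1}
Suppose that $a$ has a corrector $(\phi,\sigma)$ on $\R^d$ satisfying \eqref{condition}. Then it has a corrector $(\phi^\h,\sigma^\h)$ on $\hs$, with the same matrix $a_{hom}$, such that:
\begin{itemize}
\item[i)] $(\phi^\h_i,\sigma^\h_i)$ is the restriction of $(\phi_i,\sigma_i)$ for $i\ne d$;
\item[ii)] $\phi^\h_d=0$ on $\partial\hs$;
\item[iii)] as $r\to\infty$,
\[
\delta_r^\h:=\frac1r\Big(\fint_{B_r^+}|(\phi^\h,\sigma^\h)|^2\,dx+\fint_{B_r\setminus B_r^+}\sum_{i=1}^{d-1}|\phi_i|^2\,dx\Big)^{1/2}\longrightarrow0.
\]
\end{itemize}
If $\delta_r=O(r^{-\gamma})$ for some $\gamma\in(0,1]$, then $\delta^\h_r=O(r^{-\gamma/3})$.
\end{theorem}

The second one is the regularity theory. Its hypothesis \eqref{smallness} holds in particular if $\delta_r^\h\le1/C_\alpha$ for $r\in[r^*,R]$, as is assumed in \cite{FR}.

\begin{theorem}\label{thm2}
For every $\alpha\in(0,1)$ there is a constant $C_\alpha=C_\alpha(d,\lambda)$ with the following property. Let $0<r^*<R$, and let $(\phi^\h,\sigma^\h)$ be a corrector on $B_R^+$ with $\phi_d^\h=0$ on $\Gamma_R$ and
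\begin{equation}\label{smallness}
\frac1r\|(\phi^\h,\sigma^\h)\|_r\le\frac1{C_\alpha}\qquad\text{for all }r\in[r^*,R].
\end{equation}
Then for all $u\in\A_R$ and $r\in[r^*,R]$ the excess \eqref{excess} decays,
\begin{equation}\label{decay}
\Exc(r)\lesssim\Big(\frac rR\Big)^{2\alpha}\Exc(R),
\end{equation}
the mean-value property
\begin{equation}\label{mvp}
\|\nabla u\|_r\lesssim\|\nabla u\|_R
\end{equation}
holds, and there is $b_{min}\in\R$ such that
\begin{equation}\label{coercive}
\|\nabla u-b(e_d+\nabla\phi^\h_d)\|_r^2\ge\frac{|b-b_{min}|^2}{4(d+2)}\qquad\text{for all }b\in\R.
\end{equation}
\end{theorem}

Together they give the Liouville principle.

\begin{corollary}\label{liouville}
In the setting of Theorem \ref{thm1}, let $u$ belong to $\A_R$ for every $R>0$, and suppose that $\|u\|_R=o(R^{1+\alpha})$ as $R\to\infty$ for some $\alpha\in(0,1)$. Then $u=b(x_d+\phi_d^\h)$ for some $b\in\R$.
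\end{corollary}

\subsection{Strategy of the proof}

We state four lemmas here and prove them in Section \ref{construction}. The following notion stands in for $x_d+\phi_d^\h$ on a single scale.

\begin{definition}
A function $w\in\A_R$ is an \emph{$\eps$-coordinate at scale $R$} if $\|w-x_d\|_R\le\eps R$ and if $a$ has some corrector on $B_R^+$ with $\|(\phi,\sigma)\|_R\le\eps R$.
\end{definition}

The corrector in this definition satisfies no boundary condition and need not be related to $w$. In particular, it may be the whole-space corrector.

\medskip\noindent
\textbf{Step 1: Improvement of flatness on one scale.}
Subtracting a multiple of any $\eps$-coordinate makes a solution small on a smaller half-ball.

\begin{lemma}\label{onestep}
There is a constant $C_0=C_0(d,\lambda)$, and for each $\theta\in(0,1)$ there is $\eps=\eps(d,\lambda,\theta)>0$, such that the following holds. If $w$ is an $\eps$-coordinate at scale $R$, $u\in\A_R$, and $r\in[\theta R,R]$, then for some $b\in\R$
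\begin{equation}\label{improve}
|b|\le C_0\|\nabla u\|_R,\qquad\|\nabla(u-bw)\|_r\le C_0\frac rR\|\nabla u\|_R.
\end{equation}
\end{lemma}

\noindent
\textbf{Step 2: Expansion across scales.}
The remainder $u-bw$ is again a solution vanishing on the flat boundary. Step 1 can therefore be repeated, with a new coordinate each time.

\begin{lemma}\label{expansion}
For each $\alpha\in(0,1)$ there is $\eps_\alpha=\eps_\alpha(d,\lambda)>0$ such that the following holds. Let $0<r\le R$ and $S:=\{R,R/2,R/4,\dots\}\cap[r,R]$. For each $\rho\in S$ let $w_\rho$ be an $\eps_\alpha$-coordinate at scale $\rho$. Then for every $u\in\A_R$ there are numbers $b_\rho$ with
\begin{equation}\label{expand}
\sum_{\rho\in S}|b_\rho|\lesssim\|\nabla u\|_R,\qquad
\Big\|\nabla u-\sum_{\rho\in S}b_\rho\nabla w_\rho\Big\|_r\lesssim\Big(\frac rR\Big)^\alpha\|\nabla u\|_R.
\end{equation}
In particular,
\begin{equation}\label{lipschitz}
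\|\nabla u\|_r\lesssim\Big(1+\max_{\rho\in S}\|\nabla w_\rho\|_r\Big)\|\nabla u\|_R.
\end{equation}
\end{lemma}

Theorem \ref{thm2} will follow by taking all $w_\rho$ equal to $x_d+\phi_d^\h$.

\medskip\noindent
\textbf{Step 3: Coordinates on finite half-balls.}
For Theorem \ref{thm1} we obtain a coordinate on each large scale by solving one Dirichlet problem.

\begin{lemma}\label{local}
Let $(\phi,\sigma)$ be a corrector on $\R^d$ and put $p:=x_d+\phi_d$. If $\delta_{2R}\le1$, there is $w_R\in\A_R$ with
\begin{equation}\label{localbound}
\frac1R\|w_R-x_d\|_R+\|\nabla(w_R-p)\|_R\lesssim\delta_{2R}^{1/3},\qquad\|\nabla w_R\|_R\lesssim1.
\end{equation}
\end{lemma}

\noindent
\textbf{Step 4: The vector potential.}
Replacing $\phi_d$ by $\phi_d^\h$ changes the flux by a divergence-free field. The next lemma supplies the matching change of $\sigma_d$.

\begin{lemma}\label{potential}
Let $d\ge2$, and let $q$ be a divergence-free vector field on $\hs$ which is square-integrable on every $B_r^+$ and satisfies $\|q\|_r\to0$ as $r\to\infty$. Then there is a skew-symmetric matrix field $\psi$ with $\nabla\cdot\psi=q$ in $\hs$ and $\frac1r\|\psi\|_r\to0$. If $\|q\|_r=O(r^{-\beta})$ with $\beta\in(0,1)$, then $\frac1r\|\psi\|_r=O(r^{-\beta})$.
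\end{lemma}

\noindent
\textbf{Step 5: The limit $R\to\infty$.}
Applied to $u=w_{2R}-w_R$, the estimate \eqref{lipschitz} controls each function of Step 3 in terms of its predecessors. Under \eqref{condition} this forces the $w_R$ to converge along dyadic radii, and their limit is $x_d+\phi^\h_d$.

\section{Construction of the Half-Space Corrector}\label{construction}

\subsection{Step 1 -- The compactness argument}

\begin{proof}[Proof of Lemma \ref{onestep}]
By scaling we may take $R=1$ and $\|\nabla u\|_1=1$. We require $C_0\ge4^{1+d/2}$, so that $b=0$ works whenever $r\ge1/4$. One more lower bound on $C_0$, depending only on $d$ and $\lambda$, is imposed at the end.

Suppose that for some $\theta$ the claim fails with $\eps=1/n$ for every $n$. We obtain fields $a^n$, correctors $(\phi^n,\sigma^n)$ on $B_1^+$ with matrices $a^n_{hom}$, functions $u^n,w^n$ that are $a^n$-harmonic in $B_1^+$ and vanish on $\Gamma_1$, and radii $r_n\in[\theta,1/4]$, such that
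\[
\|(\phi^n,\sigma^n)\|_1\le\tfrac1n,\qquad\|w^n-x_d\|_1\le\tfrac1n,\qquad\|\nabla u^n\|_1=1,
\]
and no $b$ satisfies \eqref{improve}. Along a subsequence, $u^n\to v$ weakly in $H^1(B_1^+)$ and strongly in $L^2(B_1^+)$, and $a^n\nabla u^n\rightharpoonup J$ in $L^2(B_1^+)$. Then $v=0$ on $\Gamma_1$, $\|\nabla v\|_1\le1$, and $\nabla\cdot J=0$.

\smallskip\noindent
{\bf Part 1}: The limit $v$ solves an equation with constant coefficients.

For $\xi\in\R^d$, the $a^n$-harmonic functions $p^n_\xi:=\sum_i\xi_i(x_i+\phi_i^n)$ converge to $\xi\cdot x$ in $L^2(B_1^+)$. By \eqref{cacc}, their gradients are bounded in $L^2(K)$ by $C(d,\lambda,K)|\xi|$ for each compact $K\subset B_1^+$. Testing the second equation in \eqref{corrector} with a fixed bump function of integral one therefore gives $|a^n_{hom}|\lesssim1$. We may thus assume that $a^n_{hom}\to\bar a$, where $|\bar a|\lesssim1$. Since $\sigma^n\to0$ in $L^2$, the same equation shows that $a^n\nabla p^n_\xi\to\bar a\xi$ in distributions, hence weakly in $L^2_{loc}(B_1^+)$.

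For $s\in\{0,1\}$ consider the $a^n$-harmonic functions $z^n:=su^n-p^n_\xi$. They converge to $z:=sv-\xi\cdot x$ strongly in $L^2$ and weakly in $H^1_{loc}$. Their fluxes $a^n\nabla z^n$ converge weakly in $L^2_{loc}$ to the divergence-free field $F:=sJ-\bar a\xi$. For $0\le\eta\in C_c^\infty(B_1^+)$ it follows that
\[
\int\eta\,\nabla z^n\cdot a^n\nabla z^n=-\int z^n\,\nabla\eta\cdot a^n\nabla z^n
\longrightarrow-\int z\,\nabla\eta\cdot F=\int\eta\,\nabla z\cdot F.
\]
By \eqref{elliptic} and weak lower semicontinuity, this limit is at least $\lambda\int\eta|\nabla z|^2$. Hence $\nabla z\cdot F\ge\lambda|\nabla z|^2$ almost everywhere.

For $s=0$ this says that $\xi\cdot\bar a\xi\ge\lambda|\xi|^2$. For $s=1$ it shows that, at almost every $x$,
\[
(\nabla v(x)-\xi)\cdot(J(x)-\bar a\xi)\ge0
\]
for all $\xi\in\mathbb Q^d$, and then by continuity for all $\xi\in\R^d$. Take $\xi=\nabla v(x)-te$ with $e\in\R^d$, divide by $t>0$, and let $t\to0$. This gives $e\cdot(J(x)-\bar a\nabla v(x))\ge0$ for every $e$. Thus $J=\bar a\nabla v$, and $v$ is $\bar a$-harmonic.

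\smallskip\noindent
{\bf Part 2}: The contradiction.

Put $b:=\partial_dv(0)$. Since $v$ and its tangential derivatives vanish at the origin, \eqref{constant} gives $|b|\le C$ and $|v-bx_d|\le C|x|^2$ in $B_{1/2}^+$. We apply \eqref{cacc2} to $u^n-bw^n$ and find
\begin{align*}
\|\nabla(u^n-bw^n)\|_{r_n}&\le\frac C{r_n}\|u^n-bw^n\|_{2r_n}\\
&\le Cr_n+C\theta^{-1-d/2}\big(\|u^n-v\|_1+\|w^n-x_d\|_1\big).
\end{align*}
The last term tends to zero, so for large $n$ it is at most $\theta\le r_n$. None of the constants $C$ depends on $\theta$ or $C_0$. If $C_0$ exceeds each of them by at least one, then $b$ satisfies \eqref{improve} for large $n$, a contradiction.
\end{proof}

\subsection{Step 2 -- The iteration}

\begin{proof}[Proof of Lemma \ref{expansion}]
Let $\theta$ be an integer power of $1/2$ so small that $C_0\theta\le\theta^\alpha\le1/2$, and let $\eps_\alpha$ be the corresponding $\eps$ from Lemma \ref{onestep}. Put $\rho_j:=\theta^jR$, and let $N\ge0$ satisfy $\rho_{N+1}<r\le\rho_N$.

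Start with $u_0:=u$. For $j=0,\dots,N$ apply Lemma \ref{onestep} at scale $\rho_j$ to $u_j\in\A_{\rho_j}$ and $w_{\rho_j}$, with inner radius $\max\{\rho_{j+1},r\}$. Call the resulting number $b_{\rho_j}$ and set $u_{j+1}:=u_j-b_{\rho_j}w_{\rho_j}$. By induction, for $j\le N$,
\[
\|\nabla u_j\|_{\rho_j}\le\theta^{\alpha j}\|\nabla u\|_R,\qquad|b_{\rho_j}|\le C_02^{-j}\|\nabla u\|_R.
\]
The last application gives
\[
\|\nabla u_{N+1}\|_r\le C_0\frac r{\rho_N}\Big(\frac{\rho_N}R\Big)^\alpha\|\nabla u\|_R\le C_0\Big(\frac rR\Big)^\alpha\|\nabla u\|_R.
\]
With $b_\rho:=0$ for the remaining $\rho\in S$, this is \eqref{expand}. The triangle inequality yields \eqref{lipschitz}.
\end{proof}

\subsection{Step 3 -- The boundary layer on one scale}

\begin{proof}[Proof of Lemma \ref{local}]
By scaling let $R=1$, and write $\delta:=\delta_2$. If $\delta=0$, take $w_1=p=x_d$. Otherwise set
\[
\ell:=\delta^{2/3}\le1,\qquad\chi(x):=\max\{0,\,1-\operatorname{dist}(x,\Gamma_1)/\ell\}.
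\]
The function $\chi$ equals one on $\Gamma_1$ and vanishes outside $B_2\cap\{|x_d|<\ell\}$. Since $p$ is $a$-harmonic in $B_2$, \eqref{cacc} gives
\[
\int_{B_2}|\nabla(\chi p)|^2\,dx\lesssim\frac1{\ell^2}\int_{B_2\cap\{|x_d|<\ell\}}(x_d^2+\phi_d^2)\,dx\lesssim\ell+\frac{\delta^2}{\ell^2}=2\delta^{2/3}.
\]
Let $h$ be the $a$-harmonic function in $B_1^+$ with $h-\chi p\in H^1_0(B_1^+)$. Then $w_1:=p-h$ belongs to $\A_1$. The energy estimate gives $\|\nabla(h-\chi p)\|_1\le\lambda^{-1}\|\nabla(\chi p)\|_1$. Using Poincar\'e's inequality for $h-\chi p\in H^1_0(B_1^+)$ and for $\chi p\in H^1_0(B_2)$, we conclude that
\[
\|h\|_1+\|\nabla h\|_1\lesssim\delta^{1/3}.
\]
This implies \eqref{localbound}, because $\|p-x_d\|_1\lesssim\delta$ and, by \eqref{cacc} in $B_2$, $\|\nabla p\|_1\lesssim1$.
\end{proof}

\subsection{Step 4 -- A formula for the vector potential}

\begin{proof}[Proof of Lemma \ref{potential}]
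Fix a Lebesgue point $y\in B_1^+$ of $|q|^2$ and put
\[
Q(s):=\Big(s^{-d}\int_{\hs\cap\{|x-y|<s\}}|q|^2\,dx\Big)^{1/2}.
\]
By the choice of $y$, $Q$ is bounded on $(0,1]$. For $s\ge1$ we have $Q(s)\lesssim\|q\|_{2s}$. So $Q$ is bounded and tends to zero at infinity.

For $t\in(0,1]$ the field $q^t(x):=q(y+t(x-y))$ is defined on $\hs$ by convexity. A change of variables gives $\|q^t\|_r\lesssim Q(2tr)$ for $r\ge1$. Define
\[
\psi^\tau_{jk}(x):=\int_\tau^1t^{d-2}\big((x-y)_k\,q_j^t(x)-(x-y)_j\,q^t_k(x)\big)\,dt.
\]
As $d\ge2$, Minkowski's inequality shows that for $\tau\to0$ these skew-symmetric fields converge in every $L^2(B_r^+)$ to a field $\psi$ with
\[
\frac1r\|\psi\|_r\lesssim\int_0^1Q(2tr)\,dt\qquad\text{for }r\ge1.
\]
The right-hand side tends to zero as $r\to\infty$ by dominated convergence. If $\|q\|_r=O(r^{-\beta})$, then $s^\beta Q(s)$ is bounded on $(0,\infty)$, and the right-hand side is $O(r^{-\beta})$.

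It remains to compute the divergence. If $q$ is smooth, then $\nabla\cdot q^t=0$ and $(x-y)\cdot\nabla q^t=t\,\partial_tq^t$. The divergence of the integrand is therefore
\[
t^{d-2}\big((d-1)q^t+t\,\partial_tq^t\big)=\partial_t(t^{d-1}q^t),
\]
so that $\nabla\cdot\psi^\tau=q-\tau^{d-1}q^\tau$. For general $q$ this identity follows by mollification on each bounded convex open set that contains $y$ and has closure in $\hs$, since for fixed $\tau$ both $\psi^\tau$ and $q^\tau$ depend continuously on $q$ in $L^2$ of such a set. As $\|q^\tau\|_r$ is bounded uniformly in $\tau$, letting $\tau\to0$ gives $\nabla\cdot\psi=q$.
\end{proof}

\subsection{Step 5 -- Convergence of the coordinates}

\begin{proof}[Proof of Theorem \ref{thm1}]
If $d=1$, then $\sigma=0$, and we take $\phi_1^\h:=\phi_1-\phi_1(0)$ and $\sigma^\h:=0$. Let $d\ge2$, and for $r\ge1$ put
\[
\omega(r):=\sum_{R\ge r\text{ dyadic}}\delta_R^{1/3}.
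\]
By \eqref{condition}, $\omega(r)\to0$ as $r\to\infty$. Comparing $r$ with the next dyadic radius gives $\delta_r\lesssim\omega(r)^3$. By \eqref{localbound} we may fix $r_0\ge1$ such that $\omega(r_0)\le1$ and, for every dyadic $R\ge r_0$, the function $w_R$ of Lemma \ref{local} is an $\eps_{1/2}$-coordinate at scale $R$. The corrector required in the definition is the restriction of $(\phi,\sigma)$.

\smallskip\noindent
{\bf Part 1}: Construction of $\phi_d^\h$.

Fix $r\ge r_0$ and let $R_0$ be the dyadic radius in $[r,2r)$. For dyadic $R\ge R_0$ set
\[
\kappa_R:=\delta_{2R}^{1/3}+\delta_{4R}^{1/3},\qquad
M_R:=1+\max\{\|\nabla w_\rho\|_r:\rho\text{ dyadic},\ R_0\le\rho\le R\}.
\]
The difference $w_{2R}-w_R$ belongs to $\A_R$. Comparing both terms with $p$, we see from \eqref{localbound} that $\|\nabla(w_{2R}-w_R)\|_R\lesssim\kappa_R$. Hence \eqref{lipschitz} gives
\begin{equation}\label{increment}
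\|\nabla(w_{2R}-w_R)\|_r\le C\kappa_RM_R,
\end{equation}
and consequently
\[
M_{2R}\le(1+C\kappa_R)M_R.
\]
Now $M_{R_0}\lesssim1$ by \eqref{localbound}, and $\sum_{R\ge R_0}\kappa_R\le2\omega(r)\le2$. It follows that $M_R\le e^{2C}M_{R_0}\lesssim1$ for all $R$. Returning to \eqref{increment}, we obtain
\begin{equation}\label{summable}
\sum_{R\ge R_0\text{ dyadic}}\|\nabla(w_{2R}-w_R)\|_r\lesssim\omega(r).
\end{equation}

By \eqref{summable} and \eqref{poincare}, the $w_R$ converge in $H^1(B_r^+)$. Since $r\ge r_0$ was arbitrary, the limit $w$ is defined on all of $\hs$ and solves \eqref{problem}. Put $\phi_d^\h:=w-x_d$. Estimating $w-w_{R_0}$ by \eqref{summable} and \eqref{poincare}, and using \eqref{localbound} for $w_{R_0}$, we find
\begin{equation}\label{final}
\frac1r\|\phi_d^\h\|_r+\|\nabla(\phi_d^\h-\phi_d)\|_r\lesssim\omega(r)\qquad\text{for }r\ge r_0.
\end{equation}

\smallskip\noindent
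{\bf Part 2}: Construction of $\sigma_d^\h$.

The field $q:=a\nabla(\phi_d^\h-\phi_d)$ is divergence-free in $\hs$, and $\|q\|_r\lesssim\omega(r)$ by \eqref{final}. Take $\psi$ from Lemma \ref{potential} and put $\sigma_d^\h:=\sigma_d+\psi$. This field is skew-symmetric, and
\[
\nabla\cdot\sigma_d^\h=a(e_d+\nabla\phi_d)-a_{hom}e_d+q=a(e_d+\nabla\phi_d^\h)-a_{hom}e_d.
\]
Define the components with $i\ne d$ by i). Then $(\phi^\h,\sigma^\h)$ is a corrector on $\hs$ satisfying i) and ii), and
\[
\delta_r^\h\lesssim\delta_r+\omega(r)+\frac1r\|\psi\|_r\longrightarrow0.
\]
If $\delta_r=O(r^{-\gamma})$, then $\omega(r)=O(r^{-\gamma/3})$, and Lemma \ref{potential} with $\beta=\gamma/3$ gives the stated rate.
\end{proof}

\section{Proofs of Theorem \ref{thm2} and of the Liouville Principle}

\begin{proof}[Proof of Theorem \ref{thm2}]
Note that $\|x_d\|_r=c_dr$ with $c_d:=(d+2)^{-1/2}$. Define $C_\alpha$ by $1/C_\alpha:=\min\{\eps_\alpha,c_d/2\}$. By \eqref{smallness}, the function $w:=x_d+\phi_d^\h$ is an $\eps_\alpha$-coordinate at every scale $\rho\in[r^*,R]$. So Lemma \ref{expansion} applies with $w_\rho=w$ for all $\rho$.

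\smallskip\noindent
\textbf{Step 1}: Excess decay.
For any $b\in\R$, \eqref{expand} applied to $u-bw\in\A_R$ gives
\[
\Exc(r)\lesssim\Big(\frac rR\Big)^{2\alpha}\|\nabla(u-bw)\|_R^2.
\]
Taking the infimum over $b$ proves \eqref{decay}.

\smallskip\noindent
\textbf{Step 2}: Mean-value property.
For $r>R/2$ the estimate \eqref{mvp} is trivial. For $r\le R/2$, \eqref{cacc2} and \eqref{smallness} give $\|\nabla w\|_r\lesssim r^{-1}\|w\|_{2r}\lesssim1$, so \eqref{mvp} follows from \eqref{lipschitz}.

\smallskip\noindent
\textbf{Step 3}: Coercivity.
By \eqref{poincare} and \eqref{smallness},
\begin{equation}\label{nondegenerate}
\|\nabla w\|_r\ge\frac1r\|w\|_r\ge\frac1r\|x_d\|_r-\frac1r\|\phi_d^\h\|_r\ge\frac{c_d}2.
\end{equation}
The quadratic polynomial $b\mapsto\|\nabla(u-bw)\|_r^2$ thus has a minimizer $b_{min}$, and it equals $\Exc(r)+|b-b_{min}|^2\|\nabla w\|_r^2$. This proves \eqref{coercive}.
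\end{proof}

\begin{proof}[Proof of Corollary \ref{liouville}]
By Theorem \ref{thm1} there is $r^*$ such that \eqref{smallness} holds for every $R>r^*$. Fix $r\ge r^*$. By \eqref{decay} and \eqref{cacc2},
\[
\Exc(r)^{1/2}\lesssim\Big(\frac rR\Big)^\alpha\|\nabla u\|_R\lesssim r^\alpha\,\frac{\|u\|_{2R}}{R^{1+\alpha}}\longrightarrow0\qquad\text{as }R\to\infty.
\]
So $\Exc(r)=0$. The infimum in \eqref{excess} is attained, and \eqref{poincare} shows that $u=b_r(x_d+\phi_d^\h)$ in $B_r^+$ for some $b_r\in\R$. By \eqref{nondegenerate}, $x_d+\phi_d^\h$ does not vanish identically in $B_{r^*}^+$. Hence $b_r$ is independent of $r$.
\end{proof}

\end{document}
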